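\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lemma}[Th]{Lemma}
\newcommand{\Proof}{\noindent{\it Proof. }}
\newcommand{\fin}{\hfill$\Box$\par\medskip}
\newcommand{\pkEF}{{\mathcal P}(^k\!E,F)}
\newcommand{\pkE}{{\mathcal P}(^k\!E)}

\begin{document}

\title{Polynomials and unconditional series:\\
a proof without cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gonz\'alez and Guti\'errez proved that a polynomial between real or
complex Banach spaces, vanishing at the origin, preserves weakly
unconditionally Cauchy series and unconditionally converging series.
We obtain their theorem by applying the definition of a weakly
unconditionally Cauchy series to the derivative of the polynomial, and
integrating. The only auxiliary fact is that a power of $t$ lies at a
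positive distance from the span of the lower powers. No Rademacher
functions, roots of unity, polarization formula or complexification
are involved. The argument also covers holomorphic mappings and weakly
$r$-summable sequences with $0<r<1$. We end with a short derivation of
the characterization of the polynomial property (V).
\end{abstract}

A series $\sum_j x_j$ in a Banach space $E$ is called {\em weakly
unconditionally Cauchy} (w.u.C.) when $\sum_j|\phi(x_j)|<\infty$ for
each $\phi\in E^*$, and {\em unconditionally converging} (u.c.) when
all its subseries converge in norm. Gonz\'alez and Guti\'errez
\cite[Theorem 2]{GG} showed that both kinds of series are preserved by
polynomials, although weak convergence is not. On this theorem they
built their study of unconditionally converging polynomials and of the
polynomial property (V).

Their proof expands $P(\sum_j\nu_jx_j)$ and cancels the mixed terms by
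means of the generalized Rademacher functions of Aron and Globevnik
\cite{AG}. For real spaces it goes on to complexify and to use the
polarization formula. The shortest earlier route known to us is the
Rademacher proof of the Defant--Voigt theorem, according to which
bounded multilinear forms take w.u.C.\ series into absolutely
convergent ones (see \cite[Theorem 3.10]{AM}, and \cite{BC} for the
vector-valued statements). It too cancels the mixed terms, using
$k-1$ independent systems of signs and their product in degree $k$.
Related estimates for real polynomials on a cube appear in \cite{ABE}
and \cite{FHKL}.

Here we show that the mixed terms need not be cancelled, or even
written down. If $p$ is a scalar homogeneous polynomial, then its
derivative $p'(y)$ is a {\em linear} functional, so the hypothesis on
the series already bounds $\sum_j|p'(y)x_j|$. On the other hand,
$|p(x_j)|$ is at most a constant times the mean of $|p'(y)x_j|$ over
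any segment $[z,z+x_j]$. Adding these inequalities gives the theorem.
The idea of freezing all but one argument of a multilinear form and
then averaging goes back to the mixed-norm inequalities of Littlewood
\cite{Li} and of Bohnenblust and Hille \cite{BH}. Sums of absolute
values of partial derivatives are also bounded by the norm of the
derivative in \cite{FHKL}. We do not know of an earlier proof of the
present theorem along the lines given here.

In what follows, $E$ and $F$ are Banach spaces over the same field,
real or complex, and $B_E$ is the closed unit ball of $E$. For
$k\geq1$, the space $\pkEF$ consists of the maps
$Px=\hat P(x,\ldots,x)$, where $\hat P:E^k\to F$ is bounded, symmetric
and $k$-linear. Its norm is $\|P\|=\sup_{x\in B_E}\|Px\|$, and we omit
$F$ in the scalar case. A polynomial is a constant plus a finite sum of
such maps. For a finite or infinite sequence $(x_j)$ in $E$ we put
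\[
w(x_j)=\sup_{\phi\in B_{E^*}}\sum_j|\phi(x_j)|
=\sup_n\sup_{|\epsilon_j|\leq1}
\Big\|\sum_{j\leq n}\epsilon_jx_j\Big\| .
\]
Like the earlier proofs, we use two standard linear criteria: a series
is w.u.C.\ if and only if $w(x_j)<\infty$, and it is u.c.\ if and only
if $w(x_m,x_{m+1},\ldots)\to0$ as $m\to\infty$ (see
\cite[Chapter V]{Di} and \cite[Chapter 1]{DJT}).

\section{Preservation of unconditional series}

This section contains an estimate for $w(Px_j)$ and the preservation
theorem. After them we compare the proof with the earlier ones and
give two extensions, none of which is needed for the theorem.

Let $d_k$ be the distance in $L_1[0,1]$ from $t^{k-1}$ to the span of
the lower powers of $t$ (this span is $\{0\}$ if $k=1$). Finite
dimensional subspaces are closed, so $d_k>0$. By definition,
\begin{equation}\label{dist}
d_k|a|\leq\int_0^1|q(t)|\,dt
\qquad\mbox{whenever } q(t)=at^{k-1}+\mbox{lower order terms.}
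\end{equation}

\begin{Lemma}\label{estimate}
If $P\in\pkEF$ and $x_1,\ldots,x_n\in E$, then
\[
w(Px_j)\leq d_k^{-1}\,\|\hat P\|\,w(x_j)^k .
\]
\end{Lemma}

\Proof
Fix $f\in B_{F^*}$ and write $\rho=w(x_j)$. For $t\in[0,1]^n$ let
\[
y_t=t_1x_1+\cdots+t_nx_n,\qquad
\phi_t=f\circ\hat P(y_t,\ldots,y_t,\,\cdot\,)\in E^* .
\]
Since $\|y_t\|\leq\rho$, we have
$\sum_j|\phi_t(x_j)|\leq\|\phi_t\|\,\rho\leq\|\hat P\|\rho^k$.
As a function of $t_j$ alone, $\phi_t(x_j)$ equals
$f(Px_j)\,t_j^{k-1}$ plus lower order terms. Hence, integrating the
$j$-th summand first in $t_j$ and using (\ref{dist}),
\[
d_k\sum_{j=1}^n|f(Px_j)|
\leq\int_{[0,1]^n}\sum_{j=1}^n|\phi_t(x_j)|\,dt
\leq\|\hat P\|\rho^k .
\]
\fin

We can now prove the theorem of Gonz\'alez and Guti\'errez. The
condition $P(0)=0$ is tacit in \cite{GG}; the zero series shows that it
is necessary.

\begin{Th}\label{series}
Let $P:E\to F$ be a polynomial with $P(0)=0$. If $\sum_jx_j$ is w.u.C.,
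then so is $\sum_jPx_j$. If $\sum_jx_j$ is u.c., then so is
$\sum_jPx_j$.
\end{Th}

\Proof
Both classes of series are closed under addition, so we may assume that
$P\in\pkEF$ with $k\geq1$. Applying Lemma~\ref{estimate} to
$x_m,\ldots,x_n$ and letting $n\to\infty$, we get
\[
w(Px_m,Px_{m+1},\ldots)\leq
d_k^{-1}\,\|\hat P\|\,w(x_m,x_{m+1},\ldots)^k .
\]
Take $m=1$ for the first assertion, and let $m\to\infty$ for the
second.
\fin

\begin{Rem}\label{comparison}
{\rm The Rademacher proof mentioned in the introduction rests on the
identity
\begin{multline*}
\sum_j\epsilon_jPx_j=\int_{[0,1]^{k-1}}
\hat P\Big(\sum_jr_j(s_1)x_j,\ldots,\sum_jr_j(s_{k-1})x_j,\\
\sum_j\epsilon_jr_j(s_1)\cdots r_j(s_{k-1})x_j\Big)\,ds .
\end{multline*}
That proof is also short. However, one has to devise $k$ suitably
correlated random vectors, expand a $k$-fold sum, and check by
orthogonality that only its diagonal survives. Lemma~\ref{estimate}
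has none of these steps. It uses one vector, looks at one variable at
a time, and adds nonnegative quantities. The measure need not be
chosen with care either: any probability on $[0,1]$ with at least $k$
points in its support would serve. The price is the factor $d_k^{-1}$,
which has no effect on Theorem~\ref{series}.}
\end{Rem}

\begin{Rem}\label{constants}
{\rm Explicit constants come from the classical trigonometric
substitutions. If we take $y_t=\sum_l\cos(2\pi t_l)x_l$ in the proof of
Lemma~\ref{estimate}, then the $(k-1)$-th Fourier coefficient of
$\phi_t(x_j)$ in the variable $t_j$ is $2^{1-k}f(Px_j)$. So $d_k$ may
be replaced by $2^{1-k}$. Recall also that
$\|\hat P\|\leq(k^k/k!)\|P\|$ \cite[Theorem 2.2]{Mu}.

For complex spaces, $y_t=\sum_le^{2\pi it_l}x_l$ replaces $d_k$ by $1$.
Moreover, for $y,v\in B_E$, Cauchy's estimate on $|z|=1/k$ for the
derivative at $0$ of $z\mapsto P(y+zv)$ gives
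$\|\hat P(y,\ldots,y,v)\|\leq(1+1/k)^k\|P\|$. Thus
$\|\phi_t\|\leq e\|P\|\rho^{k-1}$. Altogether,
\begin{equation}\label{explicit}
w(Px_j)\leq C_k\|P\|\,w(x_j)^k,\qquad
C_k=\begin{cases}
(2k)^k/(2\cdot k!)&\mbox{for real scalars,}\\
e&\mbox{for complex scalars.}
\end{cases}
\end{equation}
Now give the span of $x_1,\ldots,x_n$ the norm whose unit ball is
$\{\sum_j\nu_jx_j:|\nu_j|\leq1\}$. Then $w(x_j)\leq1$, and
(\ref{explicit}) yields
\[
\sup_{|\epsilon_j|\leq1}\Big\|\sum_{j=1}^n\epsilon_jPx_j\Big\|
\leq C_k\sup_{|\nu_j|\leq1}
\Big\|P\Big(\sum_{j=1}^n\nu_jx_j\Big)\Big\| .
\]
This is the inequality of \cite[Lemma 1]{GG}. Our real constant is half
of the one given there. In the complex case we get $e$, whereas roots
of unity give the optimal value $1$.}
\end{Rem}

The holomorphic version, indicated in the last remark of \cite{GG},
follows by summing the Taylor series. The case $R=\infty$ is that of
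entire mappings of bounded type.

\begin{Cor}
Let $E$ and $F$ be complex, $0<R\leq\infty$, and
$U=\{x\in E:\|x\|<R\}$. Let $g:U\to F$ be holomorphic and bounded on
$sB_E$ for each $s<R$, with $g(0)=0$. Then $g$ takes every series with
$w(x_j)<R$ into a w.u.C.\ series, and every u.c.\ series with terms in
$U$ into a u.c.\ series.
\end{Cor}

\Proof
Fix $0<s<R$, and let $M$ bound $\|g\|$ on $sB_E$. The terms of the
Taylor expansion $g=\sum_{k\geq1}P_k$ satisfy Cauchy's inequalities
$\|P_k\|\leq Ms^{-k}$. If $\rho=w(x_j)<s$, then (\ref{explicit}) gives
\[
w(g(x_j))\leq\sum_{k\geq1}w(P_kx_j)\leq\frac{eM\rho}{s-\rho}.
\]
This proves the first assertion. For the second, keep $s$ fixed and
apply the inequality to the tails of the series.
\fin

Since the proof of Lemma~\ref{estimate} only adds nonnegative terms, it
also works for exponents below $1$. A sequence $(x_j)$ in $E$ is
{\em weakly $r$-summable} if $\sum_j|\phi(x_j)|^r<\infty$ for each
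$\phi\in E^*$.

\begin{Prop}
For $0<r<1$, every polynomial $P:E\to F$ with $P(0)=0$ preserves weakly
$r$-summable sequences.
\end{Prop}

\Proof
We may assume that $P\in\pkEF$. Let $(x_j)$ be weakly $r$-summable.
The closed sets $\{\phi:\sum_j|\phi(x_j)|^r\leq N\}$, $N=1,2,\ldots$,
cover $E^*$, so one of them contains a ball by Baire's theorem. As
$|a-b|^r\leq|a|^r+|b|^r$, it follows that
\[
\sigma=\sup_{\phi\in B_{E^*}}\sum_j|\phi(x_j)|^r<\infty,
\qquad \rho=w(x_j)\leq\sigma^{1/r}.
\]
On the polynomials $q$ of degree at most $k-1$, normed by their largest
coefficient, the function $\int_0^1|q|^r$ is continuous and vanishes
only at $0$. Hence it has a positive minimum $d$ on the unit sphere,
and $d|a|^r\leq\int_0^1|q|^r$ for $q$ as in (\ref{dist}). With $f$ and
$\phi_t$ as in Lemma~\ref{estimate}, we obtain for every $n$
\[
d\sum_{j=1}^n|f(Px_j)|^r
\leq\int_{[0,1]^n}\sum_{j=1}^n|\phi_t(x_j)|^r\,dt
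\leq\big(\|\hat P\|\rho^{k-1}\big)^r\sigma .
\]
\fin

The statement fails for $1<r<\infty$. Indeed, if $1/r+1/r'=1$, the unit
vectors of $\ell_{r'}$ are weakly $r$-summable, while for an integer
$k\geq r'$ the polynomial $(a_j)\mapsto\sum_ja_j^k$ equals $1$ at each
of them.

\section{The polynomial property (V)}

In this section we deduce from Theorem~\ref{series} its principal
application in \cite{GG}, namely Theorem 10 and Corollary 11 of that
paper.

Following \cite{GG}, we call $P\in\pkEF$ {\em unconditionally
converging} when $\sum_jPx_j$ is u.c.\ for every w.u.C.\ series
$\sum_jx_j$. (Later papers, such as \cite{GG2}, give this name to a
different class.) We call $P$ {\em weakly compact} when $P(B_E)$ is
relatively weakly compact. The space $E$ has the {\em polynomial
property (V)} when, in every degree and for every $F$, the first
condition implies the second.

The test polynomial $Q$ below is taken from \cite[Lemma 7]{GG}, and the
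evaluation map $\delta$ is a form of Ryan's linearization \cite{Ry}. We
use two classical results. By the Orlicz--Pettis theorem, a series all
of whose subseries converge weakly is u.c. By Krein's theorem, the
closed absolutely convex hull of a relatively weakly compact set is
weakly compact.

\begin{Th}
For $k>1$, the space $\pkE$ is reflexive if and only if, for every $F$,
all unconditionally converging polynomials in $\pkEF$ are weakly
compact. Consequently, the polynomial property (V) for $E$ is
equivalent to the reflexivity of all the spaces $\pkE$, $k\geq1$.
\end{Th}

\Proof
Put $X=\pkE$, and define $\delta\in{\mathcal P}(^k\!E,X^*)$ by
$\delta(x)(p)=p(x)$.

Suppose that $X$ is reflexive; here we may allow $k=1$. Given
$P\in\pkEF$, let $T:F^*\to X$ be the operator $Tf=f\circ P$. Then
$T^*\delta(x)=Px$ in $F^{**}$. So $P(B_E)$ lies in
$T^*(B_{X^*})\cap F$, which is weakly compact.

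Conversely, suppose that the unconditionally converging polynomials of
degree $k>1$ on $E\neq\{0\}$ are weakly compact. Choose $u\in E$ and
$\phi\in E^*$ with $\phi(u)=1$. The polynomial $Qx=\phi(x)^{k-1}x$
takes w.u.C.\ series into absolutely convergent ones, so it is weakly
compact. Since $Q$ is the identity on $u+B_{\ker\phi}$, the hyperplane
$\ker\phi$ is reflexive. Hence so are $E$ and
$E^*={\mathcal P}(^1\!E)$.

By the Orlicz--Pettis theorem, every w.u.C.\ series in $E$ is now u.c.
Theorem~\ref{series} then shows that $\delta$ is unconditionally
converging, hence weakly compact. By Krein's theorem, the closed
absolutely convex hull $K$ of $\delta(B_E)$ is weakly compact, and
therefore weak$^*$ closed. Its polar in $X$ is $B_X$, so $K=B_{X^*}$ by
the bipolar theorem. Thus $X^*$, and with it $X$, is reflexive.
\fin

\end{document}
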